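\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\Sz}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[An extremal formula for kernel decompositions]{An extremal formula for kernel decompositions on the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Knese showed that the Pick kernel of a Schur function on the polydisk
is a sum of two positive kernels which are contractive for
complementary sets of variables. We give a short proof in which one
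summand is written down as an infimum and the other is handled by a
single comparison. The argument applies directly to every Schur
function, with no approximation by inner functions and no scattering
theory, and it yields maximality as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a \emph{Schur function} on the polydisk, that is, a
holomorphic map $f:\D^d\to\overline{\D}$. Its \emph{Pick kernel} is
\[
P(z,\zeta) = \frac{1-f(z)\overline{f(\zeta)}}{\prod_{j=1}^d (1-z_j\bar\zeta_j)}.
\]
For kernels on $\D^d$, the notation $K\geq K'$ means that $K-K'$ is
positive semi-definite. One always has $P\geq 0$, and for $d=1$ this
is the inequality behind Pick interpolation.

More is true in several variables. For $d=2$, Agler \cite{Ag90}
expressed $1-f(z)\overline{f(\zeta)}$ as a combination of two positive
kernels with coefficients $1-z_1\bar\zeta_1$ and $1-z_2\bar\zeta_2$.
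Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman
\cite{GKVW09} found a two-term substitute valid for all $d$. Knese
\cite{Kn11} refined their result in two theorems, and the purpose of
this note is to give a simpler proof of both. The definitions below
are his.

\begin{definition}
A kernel $K\geq 0$ is \emph{$j$-contractive} if
$K(z,\zeta)\geq z_j\bar\zeta_jK(z,\zeta)$. It is
\emph{$S$-contractive}, where $S\subset\{1,\dots,d\}$, if this holds
for every $j\in S$.
\end{definition}

\begin{theorem} \label{schurthm}
Let $f$ be a Schur function on $\D^d$. There are $S$-contractive
kernels $K_S,L_S\geq0$, indexed by the sets $S\subset\{1,\dots,d\}$,
such that for every partition $S\sqcup T=\{1,\dots,d\}$:
\begin{enumerate}
\item[(a)] $P=K_S+L_T$;
\item[(b)] $K_S-L_S=K_T-L_T\geq 0$;
\item[(c)] $K_S\geq K_{S'}$ whenever $S\subset S'$;
\item[(d)] $K_S\geq K$ for every $S$-contractive kernel $K\leq P$.
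\end{enumerate}
\end{theorem}

Parts (a)--(c) are \cite[Theorem 1.3]{Kn11}. Part (d), which together
with (a) determines all of the kernels, is proved there for rational
inner functions regular on $\overline{\D^d}$. Multiplying (a) by
$\prod_j(1-z_j\bar\zeta_j)$ recovers the decompositions of \cite{Ag90}
and \cite{GKVW09}.

The second theorem concerns a polynomial $p$ of multidegree at most
$n=(n_1,\dots,n_d)$ which does not vanish on $\overline{\D^d}$. Put
$\tilde p(z)=z^n\overline{p(1/\bar z)}$ and
\[
\mcp(z,\zeta)=\frac{p(z)\overline{p(\zeta)}-\tilde p(z)\overline{\tilde p(\zeta)}}{\prod_{j=1}^d(1-z_j\bar\zeta_j)}.
\]
For a function $h:\D^d\to\C$, write $h\otimes\bar h$ for the kernel
$h(z)\overline{h(\zeta)}$.

\begin{definition} \label{def-pkernel}
A kernel $K$ with $0\leq K\leq\mcp$ is a \emph{$\mcp$-kernel} if the
inequalities $h\otimes\bar h\leq\mcp$ and
$\epsilon\, h\otimes\bar h\leq K$, for some $\epsilon>0$, together
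imply $h\otimes\bar h\leq K$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.5]{Kn11}}] \label{mainthm}
There are $S$-contractive $\mcp$-kernels $\mathcal K_S,\mathcal L_S$,
indexed by the sets $S\subset\{1,\dots,d\}$, such that
\[
\mcp=\mathcal K_S+\mathcal L_T
\]
for every partition $S\sqcup T=\{1,\dots,d\}$, and such that
$\mathcal K_S\geq K$ for every $S$-contractive kernel $K\leq\mcp$.
These properties determine the kernels uniquely.
\end{theorem}

The earlier proofs start from an orthogonal decomposition into shift
invariant subspaces, and they reach a general Schur function in one of
two ways. The first is approximation. Knese decomposes a subspace of
$L^2(|p|^{-2}d\sigma)$ by slicing the measure, and then applies
Rudin's approximation theorem \cite[Theorem 5.5.1]{Ru69} and a normal
families argument. On the bidisk, Bickel \cite{Bi12} replaced the
first step with a much shorter argument for inner functions (see also
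\cite[Section 2]{BK13}). Her argument adapts to partitions of $d$
variables and gives the simplest previous route that we know. It still
needs the approximation step, as well as separate reproducing kernel
lemmas for maximality. The second way is to decompose a larger space
coming from scattering theory and then project, as in
Ball--Sadosky--Vinnikov \cite{BSV05}, in \cite{GKVW09}, and in
Bickel--Knese \cite{BK16}. The last of these obtains maximal and
minimal kernels for all Schur functions on the bidisk.

The proof here needs neither approximation nor a larger space. We
regard $P$ as a quadratic form on $H^2$ and define $K_S$ by the
infimum \eqref{def-K}. Contractivity and maximality of $K_S$ can be
read off from this formula, and contractivity of $P-K_S$ comes from
the test function \eqref{def-v}. Only basic properties of $H^2$ and of
Hilbert space operators are assumed.

The idea of splitting off the largest shift invariant piece belongs to
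\cite{BSV05} and the papers just cited. For inner $f$ on the bidisk,
our kernels are those of the maximal and minimal subspaces in
\cite{Bi12}, where the minimal subspaces are already described by
backward shifts of $f$. Minimizing a positive form over the cosets of
a subspace is the classical Schur complement, or shorted operator
\cite{AT75}, which Dritschel and Woerdeman \cite{DW05} applied to
Toeplitz operators to obtain outer factorizations. What we add is
formula \eqref{def-K} and the argument of Section \ref{sec-rem}.

\section{The kernel $K_S$} \label{sec-K}

Let $H^2$ be the Hardy space of $\D^d$, with Szeg\H{o} kernel
\[
k_\zeta(z)=\Sz(z,\zeta)=\prod_{j=1}^d(1-z_j\bar\zeta_j)^{-1}.
\]
Let $A$, $B_j$ and $B^\al$ be the adjoints of multiplication by $f$,
$z_j$ and $z^\al$, respectively, where $\al\in\ints_+^d$. These
operators are commuting contractions, and $B^\al(z^\al u)=u$ for all
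$u\in H^2$.

By a \emph{form} we mean a function $K[g]=\ip{Kg}{g}$ on $H^2$, where
$K$ is an operator with $0\leq K\leq I$. We use the same letter for
the operator, the form, and the kernel
$K(z,\zeta)=\ip{Kk_\zeta}{k_z}$. Every kernel between $0$ and $\Sz$
arises in this way, the three orderings agree, and $K$ is
$j$-contractive exactly when
\begin{equation} \label{contr}
K[B_jg]\leq K[g] \quad\text{for all } g\in H^2.
\end{equation}
These standard facts are proved in Lemma \ref{lem-dict}. Since
$Ak_\zeta=\overline{f(\zeta)}k_\zeta$, the Pick kernel corresponds to
\[
P[u]=\|u\|^2-\|Au\|^2 .
\]

Let $\ints_+^S$ consist of the $\al\in\ints_+^d$ with $\al_j=0$ for
all $j\notin S$. For $g\in H^2$ define
\begin{equation} \label{def-K}
K_S[g]=\inf\{P[u] : u\in H^2,\ \al\in\ints_+^S,\ B^\al u=g\}.
\end{equation}

\begin{prop} \label{prop-max}
$K_S$ is a form, and it is the largest $S$-contractive form below $P$.
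\end{prop}

\begin{proof}
Let $K^\al[g]$ be the infimum in \eqref{def-K} with $\al$ held fixed.
The solutions of $B^\al u=g$ make up the coset $z^\al g+\ker B^\al$,
so
\[
K^\al[g]=\dist\bigl(P^{1/2}z^\al g,\ P^{1/2}\ker B^\al\bigr)^2
=\|\Pi P^{1/2}z^\al g\|^2,
\]
where $\Pi$ is the orthogonal projection onto
$(P^{1/2}\ker B^\al)^\perp$. Thus $K^\al$ is a form. For
$\beta\in\ints_+^S$ we have
$\|Au\|=\|B^\beta A(z^\beta u)\|\leq\|A(z^\beta u)\|$, and hence
$P[z^\beta u]\leq P[u]$. As $B^{\al+\beta}(z^\beta u)=B^\al u$, this
gives $K^{\al+\beta}\leq K^\al$. So $K_S$ is the pointwise limit of
the forms $K^\al$ along $\al=m\sum_{j\in S}e_j$, $m\to\infty$, where
$e_j$ is the $j$-th coordinate vector. By polarization it is a form,
and $K_S\leq K^0=P$.

If $B^\al u=g$ and $j\in S$, then $B^{\al+e_j}u=B_jg$. Hence
$K_S[B_jg]\leq K_S[g]$, and $K_S$ is $S$-contractive. Finally, let
$K\leq P$ be $S$-contractive. Whenever $B^\al u=g$ with
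$\al\in\ints_+^S$, repeated use of \eqref{contr} gives
$K[g]\leq K[u]\leq P[u]$. Therefore $K\leq K_S$.
\end{proof}

\section{Contractivity of the remainder} \label{sec-rem}

\begin{prop} \label{prop-rem}
The form $P-K_S$ is $j$-contractive for every $j\notin S$.
\end{prop}

\begin{proof}
For $x\in H^2$, let $Rx$ be the function obtained by setting $z_j=0$.
The sum $x=Rx+z_jB_jx$ is orthogonal, so
$\|x\|^2-\|B_jx\|^2=\|Rx\|^2$. Applying this to both $x$ and $Ax$
gives
\begin{equation} \label{defect}
P[x]-P[B_jx]=\|Rx\|^2-\|RAx\|^2.
\end{equation}

Fix $g\in H^2$, and let $B^\al u=B_jg$ with $\al\in\ints_+^S$. Since
$\al_j=0$, the monomial $z^\al$ does not involve $z_j$, and $B^\al$
commutes with $R$ and with multiplication by $z_j$. So the function
\begin{equation} \label{def-v}
v=z_ju+z^\al Rg
\end{equation}
satisfies
\[
B_jv=u,\qquad Rv=z^\al Rg,\qquad B^\al v=z_jB_jg+Rg=g.
\]
It follows that $\|Rv\|=\|Rg\|$ and
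$\|RAg\|=\|B^\al RAv\|\leq\|RAv\|$. Comparing \eqref{defect} at $x=v$
and at $x=g$, we get
\[
P[v]-P[u]\leq P[g]-P[B_jg].
\]
Now $K_S[g]\leq P[v]$, because $B^\al v=g$. Taking the infimum over
$u$ and $\al$ yields
\[
K_S[g]\leq K_S[B_jg]+P[g]-P[B_jg],
\]
which is \eqref{contr} for $P-K_S$.
\end{proof}

\section{Proof of Theorem \ref{schurthm}}

For each partition $S\sqcup T=\{1,\dots,d\}$, define $K_S$ by
\eqref{def-K} and put $L_T=P-K_S$. By Propositions \ref{prop-max} and
\ref{prop-rem}, $K_S$ is positive and $S$-contractive, $L_T$ is
positive and $T$-contractive, and (a) and (d) hold. Both differences
in (b) equal $K_S+K_T-P$. The inequalities in (b) and (c) follow from
(d), since $L_S$ and $K_{S'}$ are $S$-contractive kernels below $P$.
\qed

\section{Proof of Theorem \ref{mainthm}}

Take $f=\tilde p/p$. This function is holomorphic near
$\overline{\D^d}$ and unimodular on $\T^d$, so it is a Schur function.
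Multiplication by $p(z)\overline{p(\zeta)}$ carries $P$ to $\mcp$.
Both this operation and its inverse preserve positivity, and hence
order and contractivity. By Theorem \ref{schurthm}, the kernels
\[
\mathcal K_S=(p\otimes\bar p)K_S,\qquad \mathcal L_S=(p\otimes\bar p)L_S
\]
therefore have the required contractivity, sum and maximality. They
are unique, since maximality determines $\mathcal K_S$ and the sum
then determines $\mathcal L_T$. It remains to check that they are
$\mcp$-kernels.

We first show that $K_S$ and $L_T$ are orthogonal projections.
Multiplication by $f$ is an isometry, so $P$ is the projection onto
$(fH^2)^\perp$ and $P[u]=\inf_{w\in H^2}\|u-fw\|^2$. The smallest norm
of a solution $x$ of $B^\al x=y$ is $\|y\|$, attained at $x=z^\al y$.
Using this with $x=u-fw$ turns \eqref{def-K} into
\[
K_S[g]=\inf_{\al\in\ints_+^S,\ w\in H^2}\|g-B^\al(fw)\|^2
=\dist(g,\mathcal M)^2,
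\]
where $\mathcal M=\bigcup_{\al\in\ints_+^S}B^\al(fH^2)$. The union is
directed, because $B^\al(fw)=B^{\al+\beta}(fz^\beta w)$, so
$\mathcal M$ is a linear space. Thus $K_S$ is the projection onto
$\mathcal M^\perp$. Since $K_S\leq P$, the difference $L_T=P-K_S$ is a
projection too.

Let $Q$ be either of these projections. Suppose that
$h\otimes\bar h\leq\mcp$ and
$\epsilon\,h\otimes\bar h\leq(p\otimes\bar p)Q$ with $\epsilon>0$. The
kernel $H=(h\otimes\bar h)/(p\otimes\bar p)$ satisfies
$0\leq H\leq P\leq\Sz$, so it comes from an operator $0\leq H\leq I$.
As $\epsilon H\leq Q$, this operator vanishes on $\ker Q$, and hence
$H=QHQ\leq Q$. This says that $h\otimes\bar h\leq(p\otimes\bar p)Q$,
as Definition \ref{def-pkernel} requires. \qed

\section{Reproducing Kernel Appendix}

For completeness we prove the standard correspondence used in Section
\ref{sec-K}. General background can be found in \cite{AM02}.

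\begin{lemma} \label{lem-dict}
The formula $K(z,\zeta)=\ip{Kk_\zeta}{k_z}$ is an order isomorphism
from the operators $0\leq K\leq I$ on $H^2$ onto the kernels
$0\leq K\leq\Sz$. The kernel is $j$-contractive if and only if
\eqref{contr} holds.
\end{lemma}

\begin{proof}
The functions $k_\zeta$ are linearly independent, and their span is
dense in $H^2$. A kernel $K$ is therefore the same thing as a
sesquilinear form on this span, with
\[
K\Bigl[\sum_i c_ik_{\zeta^i}\Bigr]=\sum_{i,l}c_i\bar c_l\,K(\zeta^l,\zeta^i).
\]
Inequalities between kernels are, by definition, inequalities between
these sums, and $\Sz[g]=\|g\|^2$. So $0\leq K\leq\Sz$ holds exactly
when the form extends by continuity to that of an operator
$0\leq K\leq I$, and inequalities persist under this extension. Since
$B_jk_\zeta=\bar\zeta_jk_\zeta$, the form $g\mapsto K[B_jg]$ has
kernel $z_j\bar\zeta_jK(z,\zeta)$, which gives the last statement.
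\end{proof}

\end{document}
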